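\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[thm]{}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ratmap}{\dashrightarrow}

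\begin{document}

\title[Equivariant fibrations on hyperk\"ahler manifolds]
{Equivariant fibrations on hyperk\"ahler manifolds and common powers
of birational automorphisms -- a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective hyperk\"ahler manifold of $K3^{[n]}$ or generalized
Kummer type. Hu, Keum and Zhang proved that an infinite group $G\le\Bir(X)$ has
null entropy exactly when it preserves a rational Lagrangian fibration over
$\bbP^n$. We give a direct proof. One trace computation produces the invariant
isotropic class, together with its rationality and positivity. The fibration is
then obtained by twisting a Beauville--Mukai system, with no appeal to
abundance, minimal models or wall-crossing. We also give a short proof of their
theorem on automorphisms polarized by a common divisor.
\end{abstract}

\maketitle

\section{Introduction}

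\noindent All varieties in this note are complex. Let $X$ be a projective
hyperk\"ahler manifold. The Beauville--Bogomolov form $(\,\cdot\,,\,\cdot\,)$
makes the N\'eron--Severi group $\NS(X)$ a hyperbolic lattice, on which $\Bir(X)$
acts by isometries (cf.~\cite{Huy99}). An element $g\in\Bir(X)$ has
{\it null entropy} (resp.\ {\it positive entropy}) if the spectral radius of
$g^*|\NS(X)$ equals $1$ (resp.\ exceeds $1$). A group has null entropy if all its
elements do.

Our purpose is to simplify the proof of the following criterion.

\begin{thm}[{cf.~\cite[Theorem 1.1]{HKZ}}]\label{main}
Let $X$ be a projective hyperk\"ahler manifold of dimension $2n$, deformation
equivalent to a Hilbert scheme of points on a $K3$ surface or to a generalized
Kummer variety. For an infinite group $G\le\Bir(X)$, the following are
equivalent.
\begin{enumerate}
\item $G$ has null entropy.
\item There are a rational Lagrangian fibration $\phi:X\ratmap\bbP^n$
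(see {\rm\ref{rlf}}) and a homomorphism $\alpha:G\to\Aut(\bbP^n)$ with
$\phi\circ g=\alpha(g)\circ\phi$ for all $g\in G$.
\end{enumerate}
\end{thm}

Two of the lemmas needed for it also yield its companion for positive entropy.

\begin{thm}[{cf.~\cite[Theorem 1.2]{HKZ}}]\label{powers}
Let $X$ be any projective hyperk\"ahler manifold, and let $g_1,g_2\in\Bir(X)$
have positive entropy. Suppose that $g_i^*D=\lambda_iD$ with $\lambda_i>0$
$(i=1,2)$, for a nonzero $D\in\NS(X)_\bbR$ with $(D,D)\ge0$. Then
$g_1^{t_1}=g_2^{t_2}$ for some nonzero integers $t_1,t_2$.
\end{thm}

To prove Theorem \ref{main} one must find an invariant isotropic class, and then
turn it into a fibration. We shorten both steps.

In \cite{HKZ} the class comes from Oguiso \cite{Og} or Ratcliffe \cite{Rat}. It
is placed in the movable cone by showing that $G|\NS(X)$ is virtually unipotent
and applying the Lie--Kolchin theorem for cones \cite{KOZ}. Proposition
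\ref{trace} replaces all of this. A limit $P$ of rescaled elements of the group
has rank one, and $\tr(gP)=0$ for every $g$ because traces are bounded on the
group. This equation says that $g$ fixes the image of $P$. Rescaled limits of
matrices are a device of Furstenberg \cite{Fu}, familiar for the iterates of one
parabolic isometry (cf.~\cite{Ca}), and the use of traces goes back to Burnside.

For the second step, \cite{HKZ} quotes Matsushita \cite[Corollary 1.1]{Mat}. That
result starts from cases settled by Bayer--Macr\`{\i} \cite{BM} and Yoshioka
\cite{Yo16}, using Bridgeland stability, and by Markman \cite{Mar14}. It reaches
the remaining cases through a density theorem, local freeness of direct images,
Kawamata's abundance theorem and the existence of a nef model. In Proposition
\ref{fibration} we instead construct one fibred manifold with the same period as
$X$. We rely on four general theorems, stated in \ref{moduli}--\ref{torelli}:
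they concern moduli of sheaves, monodromy, degenerate twistor deformations and
the Torelli theorem. These are substantial, but none of them asserts that a given
isotropic class has a section, and all except the third already underlie the
earlier proof.

The construction is modelled on that of Markman \cite{Mar14}, who showed that a
generic Lagrangian fibration of $K3^{[n]}$ type is bimeromorphic to a twist of a
Beauville--Mukai system, and who anticipated the Kummer analogue; see also
\cite{Wi}. The theorem of Soldatenkov--Verbitsky \cite{SV1} lets us dispense with
genericity. They combine degenerate twistor deformations with the Torelli theorem
in \cite{SV2}, to study semiampleness in families; see \cite{HS} for a related
argument. We refer to \cite{EM}, \cite{OA1} and \cite{OA2} for recent and much
deeper results on arbitrary deformation types, which are not used in our proofs.

\section{Preliminaries}

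\begin{setup}\label{lattice}
{\bf Hyperbolic lattices}
\medskip

Let $L$ be a lattice of signature $(1,r-1)$. Let $\cC$ be a component of
$\{x\in L_\bbR:(x,x)>0\}$, with closure $\oC$, and let $\OO(L)'$ be the group of
isometries of $L$ preserving $\cC$. The Cauchy--Schwarz inequality gives the
following facts. The cone $\oC$ is self-dual. Two nonzero vectors of $\oC$ are
orthogonal only if they are isotropic and proportional. A totally isotropic
subspace of $L_\bbR$ has dimension at most one.

For a projective hyperk\"ahler manifold $X$ we take $L=\NS(X)=\Pic(X)$, which is
torsion free, and the component $\cC$ containing the ample classes. It is
preserved by $\Bir(X)$. We have $(A,E)\ge0$ for $A$ ample and $E$ effective
(cf.~\cite{Huy99}).
\end{setup}

\begin{lemma}\label{finite}
Let $X$ be a projective hyperk\"ahler manifold, $x,y\in\cC$ and $c>0$. Then only
finitely many $g\in\Bir(X)$ satisfy $(x,g^*y)\le c$.
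\end{lemma}

\begin{proof}
Take $A$ very ample and $m>0$ with $my-A\in\cC$. The classes $g^*A$ are lattice
points of the compact set $\{z\in\oC:(x,z)\le mc\}$, so it suffices to see that
the stabilizer of $A$ is finite. Its elements are isomorphisms in codimension
one, hence act on $|A|$. Thus it is the algebraic group of projective
transformations preserving $X\subset|A|^\vee$. Its Lie algebra lies in
$H^0(X,T_X)\cong H^0(X,\Omega^1_X)=0$.
\end{proof}

\begin{setup}\label{rlf}
{\bf The class of a rational Lagrangian fibration}
\medskip

A {\it rational Lagrangian fibration} $\phi:X\ratmap\bbP^n$ is a composite
$f\circ\tau$. Here $\tau:X\ratmap Y$ is a bimeromorphic map to a hyperk\"ahler
manifold, and $f:Y\to\bbP^n$ is a Lagrangian fibration, i.e., a holomorphic
surjection with connected Lagrangian general fibre. Put
$D_\phi:=\tau^*f^*\cO(1)$. This class is nonzero, and it is isotropic by the
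Fujiki relation.

Since $f_*\cO_Y=\cO_{\bbP^n}$ and $\tau$ is an isomorphism in codimension one,
$\phi$ is given by the complete linear system $|D_\phi|$, which has no fixed
component. The same holds for $\phi\circ g$ and $|g^*D_\phi|$, for any
$g\in\Bir(X)$. Therefore
\begin{equation}\label{descend}
g^*D_\phi=D_\phi\iff
\phi\circ g=\alpha(g)\circ\phi\ \text{ for some }\alpha(g)\in\Aut(\bbP^n).
\end{equation}
As $\phi$ is dominant, $\alpha(g)$ is unique and hence multiplicative in $g$.
\end{setup}

The rest of this section collects the results quoted in the proof of Proposition
\ref{fibration}. We assume $n\ge2$.

\begin{setup}\label{moduli}
{\bf Beauville--Mukai systems}
(cf.~\cite{Yo01}, \cite{PR}; \cite[\S3]{Mar14}, \cite[\S6]{Wi})
\medskip

Let $S$ be a projective $K3$ (resp.\ abelian) surface. Its {\it Mukai lattice} is
$H^{\rm ev}(S,\bbZ)$ with the even unimodular form
$((a,c,s),(a',c',s'))=c\cdot c'-as'-a's$. Let $v=(0,\beta,s)$ be primitive, with
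$s\ne0$, $\beta$ nef and $\beta^2=2n-2$ (resp.\ $2n+2$). An ample class $H$ is
{\it $v$-generic} if it is orthogonal to no nonzero class $s\beta'-s'\beta$ with
$s'\in\bbZ$ and $\beta'$, $\beta-\beta'$ effective. This excludes finitely many
hyperplanes, and makes every $H$-semistable sheaf of Mukai vector $v$ stable.

For such $H$, let $M$ be the moduli space of these sheaves (resp.\ a fibre of its
Albanese map). Then $M$ is hyperk\"ahler of dimension $2n$ and of $K3^{[n]}$
(resp.\ generalized Kummer) type, and Mukai's map
$$\theta:v^\perp\longrightarrow H^2(M,\bbZ)$$
is a Hodge isometry. When $(S,\beta,H)$ varies in a family, strictly semistable
sheaves occur over a closed analytic subset of the base. Away from it, $M$ varies
in a smooth family and $\theta$ is locally constant.

Taking supports gives a Lagrangian fibration $f:M\to|\beta|\cong\bbP^n$, and
$f^*\cO(1)=\pm\theta(0,0,1)$. We allow $|\beta|$ to have a fixed component. Its
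general member is always a connected curve of compact type
(cf.~\cite[Chapter 2]{Huy16}, \cite[\S10.1]{BL}). So the general fibre of $f$ is
the Jacobian of this curve (resp.\ the kernel of the map from the Jacobian to
$S$, which is connected by the Lefschetz theorem).
\end{setup}

\begin{setup}\label{monodromy}
{\bf Monodromy} (cf.~\cite[\S9]{Mar11}, \cite{Mo},
\cite[Theorem 4.9 and its proof]{Wi})
\medskip

Let $X$ be of $K3^{[n]}$ (resp.\ generalized Kummer) type. Let $W(X)$ be the group
of isometries of $H^2(X,\bbZ)$ which preserve the orientation of positive
$3$-spaces and act on the discriminant group by a sign $\chi$. The monodromy group
$\Mon^2(X)$ equals $W(X)$ (resp.\ the kernel of $\chi\cdot\det$ on $W(X)$).

Moreover, $X$ carries a primitive embedding $\iota:H^2(X,\bbZ)\to\Lambda$ into the
abstract Mukai lattice, well defined up to $\OO(\Lambda)$. The orthogonal
complement of its image is generated by a vector of square $2n-2$
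(resp.\ $2n+2$). The orbit of $\iota$ is compatible with parallel transport, and
for $M$ as in \ref{moduli} it is the orbit of $\theta^{-1}$.
\end{setup}

\begin{setup}\label{twistor}
{\bf Degenerate twistor deformations} (cf.~\cite{Ve15}, \cite{SV1})
\medskip

Let $f:M\to\bbP^n$ be a Lagrangian fibration on a hyperk\"ahler manifold with
symplectic form $\sigma_M$, and let $\eta$ be the Fubini--Study form. For each
$t\in\bbC$, the form $\sigma_M+tf^*\eta$ is holomorphic symplectic for a unique
complex structure $M_t$ on the underlying smooth manifold, and $f$ remains a
holomorphic Lagrangian fibration. The $M_t$ form a holomorphic family. They are
all K\"ahler, hence hyperk\"ahler.
\end{setup}

\begin{setup}\label{torelli}
{\bf The Torelli theorem}
(cf.~\cite{Ve13}, \cite{Huy99}, \cite[Theorems 2.2 and 3.2]{Mar11})
\medskip

Let $X$, $Y$ be hyperk\"ahler manifolds of dimension $2n$, and let
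$\psi:H^2(Y,\bbZ)\to H^2(X,\bbZ)$ be a parallel transport operator preserving the
Hodge structures. Then $\psi$ is induced by a cycle $\Gamma_\tau+Z$ on
$X\times Y$, where $\Gamma_\tau$ is the graph of a bimeromorphic map
$\tau:X\ratmap Y$, and $Z$ is an effective $2n$-dimensional cycle, possibly zero.
\end{setup}

\section{Isometries of hyperbolic lattices}

Throughout this section $L$ is as in \ref{lattice}, and we use only the facts
listed there.

\begin{proposition}[{cf.~\cite[Theorem 2.1]{Og}}]\label{trace}
Let $\Gamma\le\OO(L)'$ be an infinite group all of whose elements have spectral
radius $1$. Then $\Gamma$ fixes a nonzero isotropic vector $u\in L$. For every
$x\in\cC$, this $u$ is a limit of positive multiples of vectors in the orbit
$\Gamma x$.
\end{proposition}

\begin{proof}
An infinite set of integer matrices is unbounded. So we can choose
$g_k\in\Gamma$ such that $t_k:=\|g_k\|^{-1}\to0$ and $t_kg_k$ converges to an
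endomorphism $P\ne0$ of $L_\bbR$. Since $(Px,Py)=\lim t_k^2(x,y)=0$, the image of
$P$ is an isotropic line. Write
$$Px=(x,w)\,u,\qquad 0\ne u\in\oC,\quad w\ne0 .$$
From $P(\oC)\subseteq\oC$ and self-duality we get $w\in\oC$.

Every element of $\Gamma$ has trace at most $r$ in absolute value. Hence
$$(gu,w)=\tr(gP)=\lim t_k\tr(gg_k)=0\qquad\text{for all }g\in\Gamma .$$
So all the vectors $gu$, including $u$ itself, are positive multiples of $w$.
Neither $g$ nor $g^{-1}$ has an eigenvalue greater than $1$, and thus $gu=u$.

Let $F\subseteq L_\bbR$ be the fixed subspace of $\Gamma$; it is defined over
$\bbQ$. For $x\in F$ we have $Px=\lim t_kx=0$, that is, $(x,u)=0$. Therefore $u$
lies in $F\cap F^\perp$. This subspace is rational and totally isotropic, so it
equals $\bbR u$, and we may rescale $u$ to lie in $L$. Finally, for $x\in\cC$ the
vector $\lim t_kg_kx=(x,w)u$ is a positive multiple of $u$.
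\end{proof}

The next lemma is standard.

\begin{lemma}\label{eigen}
Let $g\in\OO(L)'$ have spectral radius greater than $1$, and let $gu=\lambda u$
with $0\ne u\in\oC$. Then $\lambda\ne1$, and there is $w\in\oC$ with
$gw=\lambda^{-1}w$ and $(u,w)>0$.
\end{lemma}

\begin{proof}
If $z\in L_\bbC$ is an eigenvector whose eigenvalue has modulus $\ne1$, then
$(z,z)=(z,\bar z)=0$. Its real and imaginary parts span a totally isotropic
subspace, so $z$ is a multiple of a vector of $\oC$. As $\det g=\pm1$, there are
eigenvalues of modulus both $>1$ and $<1$. We obtain two independent eigenvectors
in $\oC$. One of them, say $w$ with eigenvalue $\mu\ne1$, is not proportional to
$u$. Now $0<(u,w)=(gu,gw)=\lambda\mu(u,w)$ gives $\lambda\mu=1$.
\end{proof}

\section{Construction of the fibration and proofs of the theorems}

The result below is a form of \cite[Corollary 1.1]{Mat}. The idea, taken from
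\cite{Mar14}, is to regard the isotropic class as the Mukai vector of a point on a
surface.

\begin{proposition}\label{fibration}
Let $X$ be as in Theorem {\rm\ref{main}}. Let $D\in\NS(X)$ be nonzero and
isotropic, with $(D,E)\ge0$ for every effective divisor $E$. Then there is a
rational Lagrangian fibration $\phi:X\ratmap\bbP^n$ with $D_\phi\in\bbQ D$.
\end{proposition}

\begin{proof}
If $n=1$, then $D$ is a nef isotropic class on a $K3$ surface, so it is a multiple
of the class of an elliptic pencil (cf.~\cite[Chapter 2]{Huy16}). Assume that
$n\ge2$ and that $D$ is primitive.

\medskip\noindent{\it Step 1: the surface.}
Take $\iota$ as in \ref{monodromy}, let $v$ generate the orthogonal complement of
its image, and put $\ell:=\iota(D)$. As $\Lambda$ is even unimodular, there is an
isotropic $e\in\Lambda$ with $(e,\ell)=-1$. Then
$\Lambda=\bbZ e\oplus N\oplus\bbZ\ell$, where $N:=\langle e,\ell\rangle^\perp$ is
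even unimodular of signature $(3,19)$ or $(3,3)$. Let $\sigma_X$ span
$H^{2,0}(X)$. Both $v$ and $\iota(\sigma_X)$ are orthogonal to $\ell$, so
\begin{equation}\label{coords}
\iota(D)=(0,0,1),\qquad v=(0,\beta,s),\qquad \iota(\sigma_X)=(0,\sigma,t).
\end{equation}
Replacing $e$ by $e+\beta+\frac12\beta^2\ell$ changes $s$ to $s-\beta^2$, and
$\beta^2=v^2>0$. Hence we may assume $s\ne0$.

We have $\sigma^2=\sigma\cdot\beta=0$ and $\sigma\cdot\bar\sigma>0$. By the
surjectivity of the period map (cf.~\cite[Chapter 7]{Huy16}, \cite{Sh}), we can
identify $N$ with $H^2(S,\bbZ)$, for a $K3$ surface or a $2$-torus $S$, so that
$\sigma$ spans $H^{2,0}(S)$. Then $\beta\in\NS(S)$ has positive square, and $S$ is
projective. After changing the identification by a sign and by reflections in
$(-2)$-curves, $\beta$ is nef. Now $\Lambda$ is the Mukai lattice of $S$. Choose a
$v$-generic $H$, and let $M$, $\theta$, $f$ be as in \ref{moduli}.

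\medskip\noindent{\it Step 2: we may assume that one of $\pm\theta\iota$ is a
parallel transport operator.}
Let $p:H^2(X,\bbZ)\to H^2(M,\bbZ)$ be any parallel transport operator. By
\ref{monodromy}, the embeddings $\theta^{-1}p$ and $\iota$ lie in one orbit. So
$p^{-1}\theta\iota$ extends to an isometry of $\Lambda$ preserving $\bbZ v$, and
acts on the discriminant group by a sign. Since $-1$ reverses the orientation,
$\theta\iota=\pm p\gamma$ with $\gamma\in W(X)$. We are done unless $S$ is abelian
and $\chi(\gamma)\det(\gamma)=-1$.

In that case $N\cong U^{\oplus3}$, with $U$ the hyperbolic plane. Any vector of
$U^{\oplus2}\cong(M_2(\bbZ),2\det)$ can be moved into the first summand by
diagonalizing the matrix. Doing this three times, we move $\beta$ and $H$ into the
first two summands of $N$. So some $\delta\in N$ with $\delta^2=-2$ is orthogonal
to both. The reflection $R$ in $\delta$ preserves the orientation and has
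$\chi\cdot\det=-1$ on $v^\perp$. Hence one of $\pm\theta R\iota$ is a parallel
transport operator.

Let $\Omega$ be the component containing $[\sigma]$ of the period domain of
$\langle\beta,H\rangle^\perp\subset N$. It parametrizes complex structures on the
real torus underlying $S$, for all of which $\beta$ and $H$ are ample. Being the
reflection in a negative vector, $R$ preserves $\Omega$. Let $S'$ be the surface
with period $[R\sigma]$. On an abelian surface, the nonzero effective classes are
the integral $(1,1)$-classes $c$ with $c^2\ge0$ and $c\cdot H>0$. Thus $R$ matches
the effective classes of $S$ and $S'$, and $H$ is $v$-generic on $S'$ too. Join
$S$ to $S'$ in $\Omega$ by a path avoiding the proper analytic subset over which
strictly semistable sheaves occur. By \ref{moduli}, this transports $(M,\theta)$ to
the corresponding pair $(M',\theta')$ for $S'$. So one of $\pm\theta'R\iota$ is a
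parallel transport operator. Replace $(S,M,\theta,\iota,\sigma)$ by
$(S',M',\theta',R\iota,R\sigma)$, and $f$ by the support map of $M'$. The equations
\eqref{coords} remain valid.

\medskip\noindent{\it Step 3: the twist.}
Put $h:=f^*\cO(1)$, and let $\sigma_M$ be the symplectic form of class
$\theta(0,\sigma,0)$. By \eqref{coords},
$$\theta\iota(D)=\pm h,\qquad \theta\iota(\sigma_X)=[\sigma_M]\pm th .$$
The second class is the period of the manifold $Y:=M_{\pm t}$ of \ref{twistor}, on
which $f$ is still a Lagrangian fibration. So \ref{torelli} applies to one of
$\pm(\theta\iota)^{-1}$. It gives a bimeromorphic map $\tau:X\ratmap Y$ and an
effective cycle $Z$. For the rational Lagrangian fibration $\phi:=f\circ\tau$ we
get
$$\pm D=D_\phi+[Z]_*h .$$
Since $|h|$ is base point free, the pullback of a general member contains no
component of $Z$. Hence $[Z]_*h$ is effective or zero. Both terms on the right
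thus pair nonnegatively with $D$, while $(D,D)=0$. It follows that
$(D,D_\phi)=0$. Orthogonal isotropic classes in $\NS(X)$ are proportional, so
$D_\phi\in\bbQ D$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
$(2)\Rightarrow(1)$ By \eqref{descend}, $G$ fixes the nonzero isotropic class
$D_\phi$. So it has null entropy by Lemma \ref{eigen}.

$(1)\Rightarrow(2)$ The group $G|\NS(X)$ is infinite by Lemma \ref{finite}. Fix an
ample class $A$. Proposition \ref{trace} gives a nonzero $G$-invariant isotropic
class $D\in\NS(X)$ of the form $D=\lim c_k\,g_k^*A$, with $c_k>0$ and $g_k\in G$.
For every effective divisor $E$,
$$(D,E)=\lim c_k\,\bigl(A,(g_k^{-1})^*E\bigr)\ge0 .$$
Let $\phi$ be given by Proposition \ref{fibration}. Then $G$ fixes $D_\phi$, and
\eqref{descend} provides the homomorphism $\alpha$.
\end{proof}

\begin{remark}
The classes $c_kg_k^*A$ lie in the birational K\"ahler cone by its definition, so
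$D$ lies in its closure. If one takes \cite[Corollary 1.1]{Mat} as known, as is
done in \cite{HKZ}, then \ref{moduli}--\ref{torelli} and Proposition
\ref{fibration} can be omitted. What remains of the proof is Lemma \ref{finite},
\eqref{descend} and the linear algebra of Section 3.
\end{remark}

The last proof is a linear version of the classical argument on asymptotic axes
in a discrete group of hyperbolic isometries (cf.~\cite[\S5.5]{Rat}).

\begin{proof}[Proof of Theorem~{\rm\ref{powers}}]
Changing the sign of $D$ if necessary, assume $D\in\oC$. By Lemma \ref{eigen},
$\lambda_i\ne1$, so $(D,D)=0$. Passing to inverses, assume $\lambda_i>1$. The same
lemma gives $w_i\in\oC$ with $g_i^*w_i=\lambda_i^{-1}w_i$ and $x_i:=D+w_i\in\cC$.
For $k\ge0$, choose $m=m(k)\ge0$ with $1\le\lambda_1^k\lambda_2^{-m}<\lambda_2$.
Then
\begin{align*}
\bigl(x_1,(g_2^mg_1^{-k})^*x_2\bigr)
&=\bigl(\lambda_1^kD+\lambda_1^{-k}w_1,\ \lambda_2^mD+\lambda_2^{-m}w_2\bigr)\\
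&=\lambda_1^k\lambda_2^{-m}(D,w_2)+\lambda_1^{-k}\lambda_2^{m}(w_1,D)
+\lambda_1^{-k}\lambda_2^{-m}(w_1,w_2)
\end{align*}
is bounded independently of $k$. By Lemma \ref{finite}, there are $k<l$ with
$g_2^{m(k)}g_1^{-k}=g_2^{m(l)}g_1^{-l}$, that is, $g_1^{l-k}=g_2^{m(l)-m(k)}$. The
exponent on the right is nonzero because $g_1$ has infinite order.
\end{proof}

\end{document}
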